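\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}

\begin{document}
\pagestyle{plain}
\title{Monadic simultaneous rigid $E$-unification is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that simultaneous rigid $E$-unification is decidable when all function symbols have arity at most one. The general problem is undecidable, and the monadic case has been open since 1996. It contains word equations with rational constraints as well as existential arithmetic with divisibility. Our algorithm follows the plan which Ciobanu, Diekert and Elder used for equations in free groups: it looks for a path in a finite graph whose vertices are compressed versions of the input. The new difficulty is that a solution may use its hypotheses unboundedly often, and in a nested way. We show that, at each level of compression, such a derivation is summarized by polynomially many states. The algorithm runs in nondeterministic doubly exponential time. It also decides the Herbrand skeleton problem for formulae with equality and unary function symbols.
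\end{abstract}

\subsection*{Introduction and main results}

Simultaneous rigid $E$-unification was introduced by Gallier, Raatz and Snyder \cite{GRS} for theorem proving with equality. The input is a finite list of implications, each having finitely many equations as hypotheses and one equation as conclusion. One asks for a single substitution of ground terms for the variables which makes all implications valid. Degtyarev and Voronkov \cite{DV} showed that this is undecidable.

Their proof needs function symbols with more than one argument, which leaves the \emph{monadic} case. Degtyarev, Matiyasevich and Voronkov \cite{DMV} observed that this case contains word equations, and they solved it for a single unary symbol. Gurevich and Voronkov \cite{GV} proved it equivalent to an extension of word equations and settled several fragments, among them the one with variable-free hypotheses; see also \cite{CGJV}. Problems with only one variable are decidable over every signature \cite{DGNVV}. To our knowledge, decidability of the full monadic case has remained open. We give a positive answer.

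We work with the following formulation in terms of words. Let $A$ be a finite alphabet and $\Omega$ a finite set of variables. A \emph{term} has the form $vw$, where $v$ belongs to a finite set $V$ of \emph{vertices} and $w\in(A\cup\Omega)^*$. A \emph{constraint} is written
\[
\Gamma\vdash s\equiv s',
\]
where the \emph{goal} $s\equiv s'$ is a pair of terms and $\Gamma$ is a finite set of such pairs, the \emph{hypotheses}. A substitution $\sigma:\Omega\to A^*$ \emph{solves} it if $\sigma(s)$ and $\sigma(s')$ are equivalent in the least equivalence relation on $VA^*$ which contains $\sigma(\Gamma)$ and is preserved by appending letters. A \emph{system} consists of an alphabet, a set of variables and finitely many constraints, which are to be solved simultaneously.

\begin{theorem}\label{thm:words}
It is decidable whether a system of constraints has a solution. The problem can be solved in nondeterministic time $2^{2^{n^{O(1)}}}$, where $n$ is the input size.
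\end{theorem}

For example, $\emptyset\vdash vU\equiv vW$ is the word equation $U=W$. Taking the transitions of a complete deterministic automaton as hypotheses yields rational constraints. The constraint $\{vY\equiv v\}\vdash vX\equiv v$ says $X\in Y^*$, which is divisibility if $|A|=1$. With several unknown hypotheses, the goal may be reached only by an arbitrarily long Euclidean algorithm on words. Theorem~\ref{thm:words} may be compared with the recent announcement \cite{Len} that word equations become undecidable when equalities of lengths are added.

\begin{theorem}\label{thm:logic}
The following problems are decidable when all function symbols have arity at most one.
\begin{enumerate}
\item Simultaneous rigid $E$-unification.
\item The Herbrand skeleton problem: given $m\ge1$ and a quantifier-free formula $\varphi(\bar x)$ with equality and arbitrary predicates, are there tuples of ground terms such that $\varphi(\bar t_1)\vee\dots\vee\varphi(\bar t_m)$ is valid?
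\end{enumerate}
\end{theorem}

The architecture of the proof comes from Ciobanu, Diekert and Elder \cite{CDE}, who build on the recompression method of Je\.z \cite{Jez}. One defines a finite graph of bounded instances, in which every arc transports solutions backwards along a morphism. Then one compresses a given solution in order to find a path to a trivial instance. For word equations, compression has to respect boundedly many places where variables meet. Here every application of a hypothesis is such a place, and there is no bound on their number. Lemmas~\ref{lem:foreign} and~\ref{lem:size} show that these places nevertheless give rise to few states.

Other ingredients are borrowed as well. Cutting at local minima goes back to locally consistent parsing \cite{MSU}, and cutting at a few selected factors is in the spirit of Plandowski's factorizations \cite{Pla}. The rewriting in Section~\ref{sec:rules} is ground completion (cf.\ \cite{Sny}), and the link between rigid equations and the Herbrand skeleton problem is known \cite{Vor}. We do not claim that our time bound is optimal.

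Theorem~\ref{thm:words} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:logic} in Section~\ref{sec:logic}.

\section{Preliminaries}

\subsection{Simple constraints and actions}

The empty word is denoted by $1$. An \emph{edge} $(u,x,u')$ is a hypothesis $ux\equiv u'$, where $x$ is a letter, a variable or $1$. A constraint is \emph{simple} if all its hypotheses are edges and its goal is a pair of vertices. Introducing a new vertex as a name for a term does not change the equivalence of the old terms. Hence every constraint can be made simple.

If variable-free hypotheses hold in a set with a right action of $A^*$, then so do their consequences. A partial action, that is, a deterministic automaton, is \emph{completed} to an action by attaching a copy of the tree $A^*$ at each missing transition.

\subsection{Two decidable cases}

We quote two results. Solvability of a finite system of word equations, with constraints $X\in L$ for languages $L$ given by finite automata, is in $\PSPACE$ \cite{DGH,CDE}. The existential theory of $(\mathbb Z;0,1,+,\le,\mid\,)$, where $\mid$ is divisibility, is decidable \cite{Bel,Lip} and belongs to $\NEXP$ \cite{LOW}. The next lemma, and the one-letter case of the lemma after it, are essentially known \cite{GV,DMV}. We include proofs.

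\begin{lemma}\label{lem:ground}
Solvability of systems without variables in the hypotheses is in $\PSPACE$.
\end{lemma}

\begin{proof}
Write the hypotheses of a constraint as edges. Contract the edges labeled $1$, and identify equally labeled edges with a common source until a deterministic automaton remains. The points of its completion are the classes of terms. Thus $uw\equiv u'w'$ holds if and only if $w=yz$ and $w'=y'z$ for words $y,y'$ which lead from $u,u'$ to one state of the automaton. After guessing that state, we have word equations with rational constraints.\qed
\end{proof}

\begin{lemma}\label{lem:powers}
It is decidable in $\NEXP$ whether a system has a solution in which the value of every variable is a power of a letter.
\end{lemma}

\begin{proof}
Make the constraints simple and guess a letter for each variable. Every label then has the form $a^\lambda$, where $\lambda$ is $0$, $1$ or an unknown natural number. It suffices to express each constraint by an existential formula with divisibility in the exponents. Let $V$ be its vertex set and $p\equiv q$ its goal.

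We first reduce to one letter. For fixed exponents, let $\approx$ be the least equivalence on $V$ which contains every pair of vertices that follows from $\approx$ and the edges belonging to a single letter. Let $F_a$ be the set of terms $ua^d$ modulo $\approx$ and the edges belonging to $a$. Then $V/{\approx}$ embeds in each $F_a$. Glue the sets $F_a$ along $V/{\approx}$ and complete the resulting partial action. All hypotheses hold in this action, so $p\equiv q$ if and only if $p\approx q$. We therefore guess a sequence of at most $|V|$ pairs of vertices, ending with $(p,q)$, each of which is to follow from the previous pairs and the edges belonging to one letter.

Now assume that there is only one letter. A \emph{chain} is a sequence of terms in which each step replaces $ua^{\lambda+d}$ by $u'a^d$, or conversely, for an edge $(u,a^\lambda,u')$ and some $d\ge0$. We claim that $p\equiv q$ if and only if one of the following holds.
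\begin{enumerate}
\item A chain of fewer than $|V|$ steps joins $p$ and $q$.
\item From each of $p$ and $q$ there starts a chain of at most $|V|$ steps which meets some vertex with two different exponents. Moreover, some undirected walk from $p$ to $q$ has signed exponent sum zero.
\end{enumerate}
Indeed, if a shortest chain from $p$ to $q$ has at least $|V|$ steps, then its two ends and its underlying walk verify the second condition. Conversely, $p\equiv va^d\equiv va^{d+\delta}$ implies $p\equiv pa^\delta$. Under the second condition, a large common multiple $m$ of the two numbers $\delta$ thus gives $p\equiv pa^m\equiv qa^m\equiv q$.

Once their edges are guessed, the short chains are described by linear conditions. A walk with sum zero exists if and only if $p$ and $q$ are connected and the sum along a fixed path between them is a sum of multiples of the sums around the fundamental cycles of their component. This is an existential statement with divisibility, of polynomial size.\qed
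\end{proof}

\section{Proof of Theorem~\ref{thm:words}}\label{sec:main}

\subsection{Preprocessing}

We make all constraints simple, rename their vertices so that they are disjoint, and give each constraint the union of all hypotheses. This does not change the solutions. The resulting system $\Sigma$ has a single set of edges, indexed by a set $J$, and several goals. The target of edge $j$ is denoted by $z_j$. Let $n\ge1$ bound the numbers of letters, variables, vertices, edges and goals, and put
\[
N=500n^4,\qquad \beta=2n+20.
\]

\subsection{The directed graph $\cG$}

Let $\Phi,\Phi'$ be systems of simple constraints with alphabets $B,B'$ and variable sets $\Omega_\Phi\supseteq\Omega_{\Phi'}$. We describe a way to derive $\Phi$ from $\Phi'$. It uses unknown words $Z_b$ for $b\in B'$, $L_X$ for $X\in\Omega_\Phi$, and $R_X$ for $X\in\Omega_{\Phi'}$. We set $Z_1=1$.

For a constraint $\Gamma\vdash p\equiv q$ of $\Phi$, obtain $\Gamma^\circ$ from $\Gamma$ by changing each edge $g=(u,X,u')$ labeled by a variable as follows. If $X\notin\Omega_{\Phi'}$, replace it by $(u,L_X,u')$. Otherwise, replace it by $(u_g,R_X,u')$, where $u_g$ is a new vertex.

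\begin{definition}
A \emph{link} from $\Phi$ to $\Phi'$ chooses, for each constraint $\Gamma\vdash p\equiv q$ of $\Phi$,
\begin{itemize}
\item a sequence of distinct constraints $\Gamma_k\vdash p_k\equiv q_k$ of $\Phi'$, for $1\le k\le m$;
\item for each vertex $s$ of $\Gamma_k$, a term $f_k(s)$ consisting of a vertex of $\Gamma^\circ$ and a fresh unknown;
\item for each edge $(s,X,s')$ of $\Gamma_k$ labeled by a variable, an edge $g=(u,X,u')$ of $\Gamma$.
\end{itemize}
Put $\Gamma^\circ_k=\Gamma^\circ\cup\{f_l(p_l)\equiv f_l(q_l)\mid l<k\}$. The \emph{requirements} of the link are the following constraints over $B$:
\begin{align}
&\Gamma^\circ_k\vdash f_k(s)Z_b\equiv f_k(s')&&\text{for edges $(s,b,s')\in\Gamma_k$, $b\in B'\cup\{1\}$},\label{eq:L1}\\
&\Gamma^\circ_k\vdash f_k(s)\equiv uL_X,\quad \Gamma^\circ_k\vdash f_k(s')\equiv u_g&&\text{for $(s,X,s')$ and $g$ as above},\label{eq:L2}\\
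&\Gamma^\circ_{m+1}\vdash p\equiv q.\label{eq:L3}
\end{align}
An unknown is \emph{active} if it occurs in a hypothesis of a requirement. The link is \emph{easy} if its requirements have a solution in which either all active unknowns have length at most $\beta$, or all unknowns are powers of letters.
\end{definition}

There are finitely many links between two given systems. Easiness is decidable: in the first case we try all values of the active unknowns and use Lemma~\ref{lem:ground}, and in the second case we use Lemma~\ref{lem:powers}.

The vertices of $\cG$ are $\Sigma$ and all systems of at most $n$ simple constraints with vertices in $\{1,\dots,N\}$, letters in $\{1,\dots,2^{nN^2}\}$ and variables in $\Omega$. There is an arc $\Phi\to\Phi'$ if there is an easy link from $\Phi$ to $\Phi'$. A vertex is \emph{final} if it has no constraints. Thus $\cG$ is finite and computable.

\begin{proposition}\label{prop:sound}
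If $\cG$ contains a path from $\Sigma$ to a final vertex, then $\Sigma$ has a solution.
\end{proposition}

\begin{proof}
Consider an arc $\Phi\to\Phi'$ and a solution $\sigma'$ of $\Phi'$. Fix a solution of the requirements, and write the unknowns for their values. Let $h:B'^*\to B^*$ be the morphism $b\mapsto Z_b$. Define $\sigma(X)=L_X\,h(\sigma'(X))\,R_X$ for $X\in\Omega_{\Phi'}$, and $\sigma(X)=L_X$ otherwise.

Take a constraint $\Gamma\vdash p\equiv q$ of $\Phi$, and interpret each $u_g$ as $uL_Xh(\sigma'(X))$. Then $\Gamma^\circ_1=\Gamma^\circ$ follows from $\sigma(\Gamma)$. Suppose that $\Gamma^\circ_k$ does. By (\ref{eq:L1}) and (\ref{eq:L2}), the map $sw\mapsto f_k(s)h(w)$ sends all hypotheses in $\sigma'(\Gamma_k)$ to consequences of $\sigma(\Gamma)$. It therefore does the same with the goal $p_k\equiv q_k$, so $\Gamma^\circ_{k+1}$ follows too. Now (\ref{eq:L3}) gives $p\equiv q$. Hence $\sigma$ solves $\Phi$, and the claim follows by induction along the path.\qed
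\end{proof}

For the converse we fix a solution $\sigma$ of $\Sigma$ until the end of Section~\ref{sec:forward}. Let $Y_j\in A^*$ be the value of the label of edge $j$. The constructions below depend on $\sigma$. They serve to show that a path exists and are not carried out by the algorithm.

\subsection{Compression}\label{sec:compression}

In this subsection, a \emph{word} is a factor of some $Y_j$. The \emph{positions} of a word $E$ are $0,\dots,|E|$. For each level $t\ge0$ we define certain positions to be \emph{$t$-marks}, and we place a \emph{$t$-letter} between any two consecutive $t$-marks. At level $0$ all positions are marks and the letters are those of $E$.

Step $t$ is given by a radius $r_t\ge1$ and a set of \emph{accepted} sequences of $2r_t$ many $t$-letters. The \emph{window} of a $t$-mark consists of the $r_t$ letters before it and the $r_t$ letters after it. It exists only if the word has that many $t$-letters on both sides. The $(t+1)$-marks are the $t$-marks whose window exists and is accepted. The $(t+1)$-letter between two consecutive $(t+1)$-marks is the sequence of $t$-letters between them. So a $t$-letter determines its expansion at all lower levels.

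A word is \emph{$t$-long} if it has a $t$-mark, and \emph{$t$-short} otherwise. For $t\ge1$ the marks are interior positions, so words of length at most one are $t$-short.

There are four kinds of steps, applied in rounds of the form (a), (b), (c), (a), (b), (c), (d).
\begin{enumerate}
\item[(a)] \textbf{Gap compression}, of radius $1$. Call a $t$-letter \emph{visible} if it is the last $t$-letter of some $Y_j$. Accept a window if it contains a visible letter.
\item[(b)] \textbf{Block compression}, of radius $1$. Accept a window if its two letters differ.
\item[(c)] \textbf{Valley compression}, of radius $2$. After (a), a letter consists either of one visible letter or of invisible ones only, and two letters of the second sort are never adjacent. After (b), a letter is a power of one of these. Color it by the underlying visible letter, or by one extra color if there is none. There are at most $n+1$ colors, and adjacent letters have different colors. Order the colors linearly. Accept $c_1c_2c_3c_4$ if the color of $c_3$ is smaller than the colors of $c_2$ and $c_4$.
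\item[(d)] \textbf{Window selection}, of radius $10$. Accept a window if it consists of the last twenty $t$-letters of some $Y_j$.
\end{enumerate}
Note that (c) never keeps two consecutive marks, and that (d) accepts at most $n$ windows.

\begin{lemma}\label{lem:local}
Consider an occurrence of a word $E$ in a word $E'$. The $t$-marks of $E$ are consecutive $t$-marks of $E'$, with the same $t$-letters between them. If $E$ is a $t$-long prefix (suffix) of $E'$, then the first (last) $t$-marks of $E$ and $E'$ coincide.
\end{lemma}

\begin{proof}
We use induction on $t$. The $t$-marks that have a window in $E$ are consecutive, and they have the same window in $E'$. This gives the first statement for $t+1$. Let $E$ be a $(t+1)$-long prefix. A $t$-mark which has a window in $E'$ and precedes the first $(t+1)$-mark of $E$ also has a window in $E$. Hence it is not accepted. Suffixes are symmetric.\qed
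\end{proof}

\begin{lemma}\label{lem:tails}
Suppose that step $t$ is not of kind \textup{(b)}. Then every $(t+1)$-short suffix of $Y_j$ has fewer than $\beta$ many $t$-letters. If $Y_j$ is $(t+1)$-long, then at most $\beta$ many $t$-letters follow its last $(t+1)$-mark.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local} it suffices to find an accepted window among the last $\beta$ many $t$-letters of $Y_j$, if there are that many. For (a) and (d), take the last window. For (c), a sequence of colors without an interior local minimum first increases and then decreases, so its length is at most $2n+1$. Thus any $2n+3$ consecutive letters contain an accepted window.\qed
\end{proof}

A position of $E$ is \emph{$t$-foreign} if it is not a $t$-mark of $E$, but some occurrence of $E$ in some $Y_j$ places it on a $t$-mark of $Y_j$. Let $U_t(E)$ be the set of these positions. It collects the foreign positions of all occurrences, of which there may be arbitrarily many. The purpose of (d) is to keep this set small.

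\begin{lemma}\label{lem:foreign}
For all $E$ and $t$ we have $|U_t(E)|\le40n+36$.
\end{lemma}

\begin{proof}
First consider a single occurrence of a $t$-long word $E$ in $Y_j$. Count the $t$-marks of $Y_j$ in this occurrence before the first $t$-mark of $E$, and separately those after the last one. Let $m_t$ be the maximum of these counts over all $t$-long words and occurrences, or $0$ if there are none.

Suppose that $E$ is $(t+1)$-long. A mark counted on the left at level $t+1$ is either counted at level $t$, or is one of the first $r_t$ many $t$-marks of $E$. These candidates are consecutive $t$-marks of $Y_j$, and the right side is symmetric. Hence $m_{t+1}\le m_t+r_t$ in general, and $m_{t+1}\le\lceil(m_t+2)/2\rceil$ for (c). We have $m_0=0$. If a round starts with the bound $18$, its steps yield the bounds
\[
19,\ 20,\ 11,\ 12,\ 13,\ 8,\ 18.
\]
So $m_t\le20$ always, and $m_t\le8$ if step $t$ is of kind (d).

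Now let step $t$ be of kind (d), and let $s\le t$ be maximal such that $E$ is $s$-long. Take $o\in U_{t+1}(E)$, together with an occurrence which places $o$ on a $(t+1)$-mark of $Y_j$. Let $W$ be the accepted window of that mark in step $t$.

Suppose that $o$ is an $s$-mark of $E$. If it had a window in $E$ in step $s$, it would be an $(s+1)$-mark of $E$. This contradicts the choice of $s$ when $s<t$, and the choice of $o$ when $s=t$. So $o$ is among the first $r_s$ or the last $r_s$ many $s$-marks of $E$, which leaves at most $20$ possibilities.

Otherwise $o$ is separated from the first or the last $s$-mark of $E$ by at most $m_s$ many $s$-letters of $Y_j$. These letters are determined by $W$. For $s=t$ this holds because $m_t\le10$. For $s<t$ it holds because step $t-1$ is of kind (c), so that each half of $W$ expands to at least twenty $s$-letters. Hence $o$ is determined by $W$, the side, and the number of letters. This leaves at most $40n$ possibilities.

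Thus $|U_t(E)|\le40n+20$ at the start of each round, where we use $U_0(E)=\emptyset$ for the first one. Finally, a position in $U_{t+1}(E)\setminus U_t(E)$ is a $t$-mark without a window in $E$. There are at most $2r_t$ of those, so the first six steps of a round add at most $16$.\qed
\end{proof}

\subsection{Reduction of rules}\label{sec:rules}

We next fix a derivation of the goals of $\Sigma$. A \emph{rule} is a triple $e=(v,E,j)$, where $v$ is a vertex and $E$ is a suffix of $Y_j$. It stands for $vE\equiv z_j$. We call $v$ its source and $E$ its label. A rule is $t$-long or $t$-short according to its label, and its \emph{level} is the least $t$ for which it is $t$-short.

At any time we hold one \emph{current} rule for each $j\in J$. The \emph{initial} rule $e^0_j$ consists of the source of edge $j$, the label $Y_j$ and the index $j$. Let $\sim$ be the equivalence on vertices generated by the current rules with empty label.

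A current rule $(v_1,E_1,i)$ \emph{divides} the current rule $(v,E,j)$ if $i\ne j$, $v_1\sim v$, and $E_1$ is a nonempty prefix of $E$. In this case the second rule is \emph{reducible}. If $E=E_1E'$, we may replace it by $(z_i,E',j)$, and this does not change the generated equivalence of terms.

A \emph{run} selects a reducible rule $e=(v,E,j)$ of least level and keeps dividing it until it is irreducible. This gives a factorization
\[
E=E_1\cdots E_mE_{m+1},
\]
where $E_1,\dots,E_m$ are the labels of the \emph{divisors} $e_1,\dots,e_m$, and $E_{m+1}$ is the label of the \emph{remainder} $e'=e_{m+1}$. These $m+1$ rules are the \emph{pieces} of the run. Each position of $E$ is assigned to the piece containing the letter after it; the position $|E|$ is assigned to $e'$. We perform runs as long as possible. The process stops, since the total length of the labels decreases.

\begin{lemma}\label{lem:end}
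After the last run, $p\sim q$ holds for every goal $p\equiv q$ of $\Sigma$.
\end{lemma}

\begin{proof}
Among the nonempty labels with source in a given $\sim$-class, none is a prefix of another, and no two are equal. Consider the pairs $([v],w)$ such that no nonempty label with source in $[v]$ is a prefix of $w$. A letter acts by being appended to $w$; if this produces the label of the rule with index $j$ and source in $[v]$, we move to $([z_j],1)$. All rules hold in this action when $v$ is interpreted as $([v],1)$. Hence so do the goals.\qed
\end{proof}

\subsection{The compressed systems}

Let $t\ge1$, and let $e=(v,E,j)$ be a $t$-long rule. Let $x$ and $y$ be the first and last $t$-marks of $E$, and let $w_t(e)$ be the sequence of $t$-letters between them. The \emph{head} of $e$ is the shortest $t$-long prefix $D$ of $E$. We introduce the formal symbols
\[
\inn_t(e)=(v,D,x),\qquad \out_t(e)=(j,|E|-y).
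\]
By Lemma~\ref{lem:local}, $\out_t(e)$ depends only on $j$. The \emph{$t$-translation} of $e$ is the relation
\[
\inn_t(e)\,w_t(e)\equiv\out_t(e).
\]
For any rule $e=(v,E,j)$, and any position $o$ of $E$ which is a $t$-mark or $t$-foreign, define the \emph{address}
\[
[e,o]_t=\begin{cases}
(e,o)&\text{if $e$ is $t$-short},\\
(v,D,o)&\text{if $e$ is $t$-long and }o\le x,\\
\inn_t(e)\cdot(\text{the $t$-letters from $x$ to $o$})&\text{if $e$ is $t$-long and }x<o\le y,\\
(j,|E|-o)&\text{if $e$ is $t$-long and }o>y.
\end{cases}
\]
Symbols of the forms $(e,o)$, $(v,D,o)$ and $(j,d)$ are called \emph{short}, \emph{head} and \emph{tail states}, respectively. A rule is \emph{$t$-relevant} if it is a $t$-long initial rule or a piece of a run that selects a $t$-long rule. Let $Q_t$ consist of the states $[e,o]_t$ with $o\in U_t(E)$ and, for $t$-long $e$, the states $\inn_t(e)$ and $\out_t(e)$, where $e$ ranges over the $t$-relevant rules.

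A run is \emph{$t$-critical} if it selects a $t$-long rule and has a $t$-short remainder. There is at most one such run for each index $j$.

\begin{lemma}\label{lem:size}
We have $|Q_t|\le N$.
\end{lemma}

\begin{proof}
Cut the sequence of runs after each $t$-critical one. This gives at most $n+1$ phases. In this proof, long and short refer to level $t$.

A long rule is selected only when no short rule is reducible. By Lemma~\ref{lem:local}, a long rule cannot divide a short one. Moreover, $\sim$ is determined by the short rules. Hence each phase consists of runs on short rules followed by runs on long rules. During the second part, the short rules and $\sim$ stay fixed until its last run ends. So there are at most $n$ relevant short rules per phase.

A relevant long rule is initial or is the remainder of a run. Let $e'$ be a long remainder, with source $v$ and head $D$. We claim that for the rest of its phase some current long rule has head $D$ and source equivalent to $v$. Suppose that such a rule is selected, and let $e_1$ be its first divisor. If $e_1$ were short, its label would be a prefix of $D$, and $e_1$ would have divided the irreducible rule $e'$. So $e_1$ is long. It has head $D$ and source equivalent to $v$, and the run leaves it unchanged. This proves the claim. Consequently, the long remainders of one phase have at most $n$ different heads, and they give at most $n^2$ pairs $(v,D)$.

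For a head state $(v,D,o)$, the position $o$ is the first $t$-mark of $D$ or belongs to $U_t(D)$. In the same way, a tail state with index $j$ is given by the last $t$-mark, or by a $t$-foreign position, of the shortest $t$-long suffix of $Y_j$. Lemma~\ref{lem:foreign} now yields
\[
|Q_t|\le\bigl(n(n+1)+n+n^2(n+1)+n\bigr)(40n+37)\le500n^4.
\]
\qed
\end{proof}

Consider a run which selects a $t$-long rule $e$ with label $E$. A $t$-mark $x$ of $E$ lies at some position $o$ of its piece $e_k$, and $o$ is a $t$-mark or is $t$-foreign there. The \emph{address} of $x$ is $[e_k,o]_t$. The \emph{exit state} of $x$ is defined in two cases. If $o$ is the last $t$-mark of $e_k$, it is $\out_t(e_k)$. If $o$ is not a $t$-mark of $e_k$, it is the address of $x$. The run \emph{records} the following edges at level $t$.
\begin{itemize}
\item An edge labeled $1$ from $\inn_t(e)$ to the address of the first $t$-mark of $E$.
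\item For consecutive $t$-marks $x<x'$ of $E$ which are not both $t$-marks of one piece, an edge from the exit state of $x$ to the address of $x'$. Its label is the $t$-letter between $x$ and $x'$.
\end{itemize}
By Lemma~\ref{lem:local}, the endpoints of these edges are defined and belong to $Q_t$. If the run is $t$-critical, then the last $t$-mark of $E$ has an exit state $p$. We call $\out_t(e)\equiv p$ the \emph{$t$-goal} of the run.

The \emph{type} of a $t$-letter $c$ is the set of triples $(j,s,s')$ such that index $j$ has a $t$-critical run and $(s,c,s')$ is recorded in that run or earlier. There are at most $2^{nN^2}$ types.

\begin{definition}
For $t\ge1$, the alphabet of the system $\Phi_t$ is the set of types of $t$-letters. Its variables are those $X$ for which $\sigma(X)$ is $t$-long. For each index $j$ with a $t$-critical run, it has a constraint $C^t_j$ with vertex set $Q_t$. The goal of $C^t_j$ is the $t$-goal of that run, and its hypotheses are
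\begin{itemize}
\item the edges $(\inn_t(e^0_i),X,\out_t(e^0_i))$, where $e^0_i$ is $t$-long and $X$ is the variable labeling edge $i$ of $\Sigma$;
\item all edges recorded at level $t$ in that run or earlier, with letters replaced by their types.
\end{itemize}
We put $\Phi_0=\Sigma$.
\end{definition}

By Lemma~\ref{lem:size}, each $\Phi_t$ is a vertex of $\cG$, up to renaming. At level $0$ we use the following conventions for $e=(v,E,j)$. We set $\inn_0(e)=v$, $\out_0(e)=z_j$ and $w_0(e)=E$. The address $[e,o]_0$ is $v$ followed by the first $o$ letters of $E$. The type of a letter is the letter itself, and nothing is recorded.

\subsection{Forward property}\label{sec:forward}

\begin{proposition}\label{prop:forward}
For every $t\ge0$ there is an easy link from $\Phi_t$ to $\Phi_{t+1}$.
\end{proposition}

\begin{proof}
We define the link together with values for its unknowns. Whenever $t$-letters appear in a value or a term, they stand for their types.

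\medskip\noindent\textbf{The link.}
If $\sigma(X)$ is $(t+1)$-long, let $L_X$ and $R_X$ be its $t$-letters before the first and after the last $(t+1)$-mark. Otherwise, let $L_X$ consist of all its $t$-letters. For each type $b$ at level $t+1$, choose a $(t+1)$-letter $c_b$ of that type, and let $Z_b$ be the sequence of $t$-letters forming $c_b$.

Fix a constraint of $\Phi_t$, with hypotheses $\Gamma$. If $t\ge1$, it belongs to a $t$-critical run, and we consider the runs up to and including that one. If $t=0$, we consider all runs. The link lists the constraints $C^{t+1}_j$ whose critical runs are among those considered, in the order of these runs. To the variable edge with index $i$ we assign the variable edge of $\Gamma$ with index $i$. Write $u_i$ for the corresponding new vertex, so that $\Gamma^\circ$ contains
\begin{equation}\label{eq:tail}
u_iR_X\equiv\out_t(e^0_i).
\end{equation}

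Let $e=(v,E,i)$ be $(t+1)$-long. Let $o$ be a $t$-mark or a $t$-foreign position of $E$, at or after its last $(t+1)$-mark. If $o$ is a $t$-mark, let $\langle e,o\rangle$ be $u_i$ followed by the $t$-letters from that $(t+1)$-mark to $o$. Otherwise, put $\langle e,o\rangle=[e,o]_t$. By Lemma~\ref{lem:local}, this term depends only on $i$ and $|E|-o$.

We use the same map $f$ for all listed constraints. It sends a short or head state $[e,o]_{t+1}$ to $[e,o]_t$. It sends the tail state given by a position $o$ of $e$ to $\langle e,o\rangle$; in particular, $f(\out_{t+1}(e))=u_i$. For a head state $(v,D,o)$ the image does not depend on the choice of $e$, again by Lemma~\ref{lem:local}. Each image starts with a vertex of $\Gamma^\circ$, because $(t+1)$-relevant rules are $t$-relevant when $t\ge1$. The requirements (\ref{eq:L2}) hold as identities of terms.

\medskip\noindent\textbf{The values have the required form.}
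If step $t$ is of kind (b), each of the words just defined lies within a block of equal $t$-letters. So all values are powers of letters.

For the other kinds, Lemma~\ref{lem:tails} bounds the lengths of the $R_X$ and of the active $L_X$ by $\beta$. The remaining active unknowns occur in the images under $f$ of the states in a $(t+1)$-goal. One of these states is a tail state, and the other is the exit state of the last $(t+1)$-mark of a label. That mark cannot precede the first $(t+1)$-mark of its piece, so its exit state is a short state or a tail state. Lemma~\ref{lem:tails} applies to both.

\medskip\noindent\textbf{The invariant.}
It remains to verify (\ref{eq:L1}) and (\ref{eq:L3}). We go through the runs in order. At each moment, $\equiv$ denotes the equivalence generated by $\Gamma^\circ$ and the images of the $(t+1)$-goals of the earlier runs. We maintain two statements.
\begin{enumerate}
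\item[(I)] The $t$-translation of every current rule which is $t$-long and $(t+1)$-short holds.
\item[(II)] Every edge $(s,c,s')$ recorded so far at level $t+1$ satisfies $f(s)c\equiv f(s')$, where $c$ is expanded into $t$-letters.
\end{enumerate}
Initially (II) is void. The translations in (I) are edges of $\Gamma^\circ$: they are labeled by $L_X$ or, for $t=0$, they may be edges of $\Sigma$ labeled by a letter or by $1$.

A run on a $t$-short rule affects neither statement. So consider a run on a $t$-long rule $e=(v,E,j)$, with remainder $e'$. The \emph{span} of a $(t+1)$-long piece is the closed interval between its first and last $(t+1)$-marks. Let $x$ be a $t$-mark of $E$, at position $o$ of the piece $e_k$. We define terms $\theta^-(x)$ and $\theta^+(x)$.
\begin{itemize}
\item If $e_k$ is $(t+1)$-short, or $o$ lies before its span, both are $[e_k,o]_t$.
\item If $o$ lies after the span, both are $\langle e_k,o\rangle$.
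\item At the left end of the span, $\theta^-(x)=[e_k,o]_t$. At its right end, $\theta^+(x)=\langle e_k,o\rangle$.
\end{itemize}
No other values are needed. Let $x_0$ be the first $t$-mark of $E$. We claim that
\begin{equation}\label{eq:step}
\inn_t(e)\equiv\theta^-(x_0)\qquad\text{and}\qquad\theta^+(x)\,c\equiv\theta^-(x')
\end{equation}
whenever $x<x'$ are consecutive $t$-marks of $E$, with letter $c$, which do not both lie in one span.

Suppose that $t\ge1$. If $x$ and $x'$ are $t$-marks of one piece, the second relation is an identity of terms. Otherwise, $\theta^-(x')$ is the address of $x'$, and we show that
\begin{equation}\label{eq:exit}
\theta^+(x)\equiv\text{the exit state of $x$ at level $t$}.
\end{equation}
If $x$ is not a $t$-mark of its piece, both sides are its address. If it is the last $t$-mark of a divisor $e_k$, then $\theta^+(x)$ is either $\inn_t(e_k)w_t(e_k)$, with $e_k$ being $(t+1)$-short, or of the form $u_iR_X$. It is equivalent to $\out_t(e_k)$ by (I) or by (\ref{eq:tail}). This proves (\ref{eq:exit}). Now both parts of (\ref{eq:step}) follow from edges recorded at level $t$ in this run, which belong to $\Gamma^\circ$.

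Suppose that $t=0$. By (I), vertices related by $\sim$ are equivalent, and this gives the first part of (\ref{eq:step}). The second part is an identity unless $x'$ is the beginning of a piece $e_{k+1}$. In that case, $\theta^+(x)c$ is equivalent to $\out_0(e_k)$ by (I) or (\ref{eq:tail}), and $\out_0(e_k)$ is related by $\sim$ to the source of $e_{k+1}$. The claim is proved.

\medskip\noindent\textbf{Preservation of (II).}
New edges are recorded at level $t+1$ only if $e$ is $(t+1)$-long. Let such an edge belong to consecutive $(t+1)$-marks $y<y'$ of $E$. Then $f$ maps its endpoints to $\theta^+(y)$ and $\theta^-(y')$, and no two $t$-marks in $[y,y']$ lie in one span. Composing the relations (\ref{eq:step}) from $y$ to $y'$ gives (II) for this edge. For the edge labeled $1$, note that $f(\inn_{t+1}(e))$ is $\inn_t(e)$ followed by the $t$-letters from $x_0$ to the first $(t+1)$-mark of $E$. We compose (\ref{eq:step}) along these letters.

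If the run is $(t+1)$-critical, we have now verified (\ref{eq:L1}) for $C^{t+1}_j$, without using its goal. Indeed, an edge $(s,b,s')$ of that constraint, with $b$ a type, satisfies $(j,s,s')\in b$. Hence $(s,c_b,s')$ has been recorded, and (II) applies to it. The edges labeled $1$ are covered by (II) directly. From now on the image of the goal of $C^{t+1}_j$ is available.

\medskip\noindent\textbf{Preservation of (I).}
There is nothing to prove if $e'$ is $(t+1)$-long, so assume that it is $(t+1)$-short. Let $x_*$ be the last $t$-mark of $E$. We show that
\begin{equation}\label{eq:last}
\out_t(e)\equiv\theta^+(x_*).
\end{equation}
If $e$ is $(t+1)$-short, there are no spans. Then (I) and (\ref{eq:step}) give $\out_t(e)\equiv\inn_t(e)w_t(e)\equiv\theta^+(x_*)$. If $e$ is $(t+1)$-long, let $y$ be its last $(t+1)$-mark. The run is $(t+1)$-critical, and the image of its goal is $u_j\equiv\theta^+(y)$. By (\ref{eq:tail}) and (\ref{eq:step}) we get $\out_t(e)\equiv u_jR_X\equiv\theta^+(y)R_X\equiv\theta^+(x_*)$.

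If $e'$ is $t$-long, then $\theta^+(x_*)=\inn_t(e')w_t(e')$ and $\out_t(e')=\out_t(e)$. So (\ref{eq:last}) is the $t$-translation of $e'$, and (I) is preserved. If $e'$ is $t$-short, then (I) asks for nothing new. In that case $t\ge1$, the run is $t$-critical, and the proof of (\ref{eq:exit}) applies to $x_*$. Hence (\ref{eq:last}) yields the $t$-goal of the run.

For $t\ge1$, this observation, applied to the last run considered, is (\ref{eq:L3}). For $t=0$, we obtain (\ref{eq:L3}) from Lemma~\ref{lem:end} and from (I) for the rules with empty label.\qed
\end{proof}

\subsection{Termination and running time}

Each step removes the first mark of every word that still has one. So for some $T\ge1$ all $Y_j$ are $T$-short, and $\Phi_T$ is final. By Propositions~\ref{prop:sound} and~\ref{prop:forward}, the system $\Sigma$ is solvable if and only if a final vertex is reachable from $\Sigma$ in $\cG$.

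A vertex of $\cG$ has a description of size $2^{n^{O(1)}}$, so a shortest such path has at most doubly exponential length. We guess it, together with a link for each arc. The requirements of a link form a system of size $2^{n^{O(1)}}$. By Lemmas~\ref{lem:ground} and~\ref{lem:powers}, easiness can be verified in nondeterministic doubly exponential time. This completes the proof of Theorem~\ref{thm:words}.\qed

\section{Proof of Theorem~\ref{thm:logic}}\label{sec:logic}

Let $A$ be the set of unary function symbols, and let $V$ be the set of constants, which we may assume to be nonempty. Write the ground term $a_k(\cdots a_1(v)\cdots)$ as $va_1\cdots a_k$. A ground equation is a logical consequence of a finite set of ground equations if and only if it belongs to the congruence they generate. In the present notation, this is the least equivalence which contains them and is preserved by appending letters.

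Given an instance of simultaneous rigid $E$-unification, guess for each variable $x$ the constant $v_x$ occurring in its value. Replace $x$ by $v_xX$, where $X$ is a variable for a word. The implications become constraints, so Theorem~\ref{thm:words} gives the first assertion.

For the second, write $\varphi(\bar x_1)\vee\dots\vee\varphi(\bar x_m)$, with disjoint tuples of variables, in conjunctive normal form. Consider a ground instance of one of its clauses, and let $\Gamma$ be the set of equations which occur negatively in it. The instance is valid if and only if $\Gamma$ implies either an equation occurring positively, or the equality of all corresponding arguments in two literals $P(\bar s)$ and $\neg P(\bar t)$ of the clause. This condition is clearly sufficient. If it fails, then the algebra of ground terms modulo $\Gamma$ refutes the clause, when the predicates are made true exactly on the atoms that occur negatively.

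We guess one of these finitely many alternatives for every clause. What remains is an instance of the first problem.\qed

\end{document}
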